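\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Ku}{\mathsf{Ku}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{A birational Torelli theorem for semi-orthogonal components}
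\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Z$ be smooth complex projective varieties of the same dimension. If $D^b(X)$ embeds in $D^b(Z)$, we show that the canonical ring of $X$ embeds in that of $Z$, and the anticanonical ring of $Z$ in that of $X$. If moreover $K_X$ or $-K_Z$ is big, then $X$ and $Z$ are birational and satisfy Kawamata's $K$-inequality. This extends the reconstruction theorems of Bondal--Orlov and Kawamata from equivalences to fully faithful functors. When $-K_Z$ is big, birationality already follows from an exact embedding, of Fourier--Mukai type or not, of any admissible subcategory of $D^b(X)$ containing a skyscraper sheaf.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bondal and Orlov proved that a Fano variety, or a variety with ample canonical class, is determined by its derived category \cite{BO01}. Kawamata showed that the birational class is still determined when ample is weakened to big \cite{Kaw02}. Both proofs use the fact that an equivalence commutes with Serre functors.

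Categorical Torelli theorems ask for the same conclusion from a single semi-orthogonal component. For a Fano threefold $Y$ of index 2, the natural candidate is the Kuznetsov component $\Ku(Y)=\langle\sO_Y,\sO_Y(1)\rangle^\perp$. It determines a cubic threefold \cite{BMMS12}. Altavilla, Petkovi\'c, and Rota proved that it determines a general quartic double solid, even through an equivalence not assumed to be of Fourier--Mukai type \cite{APR22}. Their method is to find $Y$ inside a moduli space of objects of $\Ku(Y)$. In these theorems, and in their recent extensions \cite{JM26,LZ26}, the two varieties belong to a given family and the component is embedded in a prescribed way on both sides.

Birational geometry calls for a statement in which the embedding is unknown. Blow-ups, and many flips, give fully faithful functors $D^b(X)\to D^b(Z)$ between varieties of the same dimension, and one would like to know when every such functor is explained by a birational map. The obstacle is that a fully faithful functor need not commute with Serre functors. It only gives a morphism comparing them, and a priori this morphism could be nilpotent. We prove that it never is.

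\subsection*{Summary of the results}

Varieties are over $\C$, and functors are exact and $\C$-linear. We call an admissible subcategory of $D^b(X)$ \emph{large} if it contains the skyscraper sheaf of a closed point. Examples are $D^b(X)$ itself and the orthogonal to any exceptional collection of objects supported on proper closed subsets.

\begin{thm}[\emph{cf.} Theorem \ref{thm_torelli}]\label{intro_1}
Let $X$ and $Z$ be smooth projective varieties of the same dimension, with $-K_Z$ big. If a large admissible subcategory of $D^b(X)$ admits a fully faithful functor to $D^b(Z)$, then $X$ and $Z$ are birational.
\end{thm}

Nothing is assumed about $K_X$, and the functor need not be of Fourier--Mukai type. For embeddings of the whole category we obtain a result with no positivity hypothesis. Write $R(X,\pm K_X)=\bigoplus_{m\geq0}H^0(X,\omega_X^{\pm m})$.

\begin{thm}[\emph{cf.} Theorem \ref{thm_rings}]\label{intro_2}
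Let $X$ and $Z$ be smooth projective varieties of the same dimension. A fully faithful functor $\Phi\colon D^b(X)\to D^b(Z)$ induces injective homomorphisms of graded rings
\[
R(X,K_X)\hookrightarrow R(Z,K_Z),\qquad R(Z,-K_Z)\hookrightarrow R(X,-K_X).
\]
In particular $\kappa(X)\leq\kappa(Z)$. Moreover, if $Z$ is uniruled, then so is $X$.
\end{thm}

Given a birational map between $X$ and $Z$, one writes $X\leq_KZ$ if $q^*K_Z-p^*K_X$ is effective on a common resolution $X\xleftarrow{p}W\xrightarrow{q}Z$, where $K_X$ and $K_Z$ are the divisors of the same rational form.

\begin{thm}[\emph{cf.} Theorem \ref{thm_K}]\label{intro_3}
In the setting of Theorem \ref{intro_2}, suppose that $K_X$ or $-K_Z$ is big. Then there is a birational map $f\colon X\dashrightarrow Z$ such that $\Phi(\sO_x)$ is a shift of $\sO_{f(x)}$ for general $x$, and $X\leq_KZ$ with respect to $f$.
\end{thm}

Kawamata's DK-hypothesis \cite{Kaw18} predicts that $K$-inequalities give rise to embeddings of derived categories. Theorem \ref{intro_3} is the converse implication under a bigness hypothesis. We single out three consequences.

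\begin{corollary}[\emph{cf.} Section \ref{sec_applications}]
Let $Z$ be a smooth projective variety of dimension $n$.
\begin{enumerate}[(a)]
\item If $Z$ is Fano of Picard rank 1, every fully faithful functor to $D^b(Z)$ from the derived category of a smooth projective $n$-fold is an equivalence.
\item If $K_Z$ is nef, the same holds for $n$-folds of general type.
\item If $-K_Z$ is big and $D^b(Z)$ contains a strong exceptional collection, full or not, whose endomorphism algebra is the Beilinson algebra of $\mathbb P^n$, then $Z$ is rational.
\end{enumerate}
\end{corollary}

The proofs rest on one computation. The objects $P_x=\Phi(\sO_x)$ move in an $n$-dimensional family, and the product $\theta\in\Ext^n(P_x,P_x)$ of $n$ independent Kodaira--Spencer classes is nonzero. By Serre duality, $\theta$ pairs nontrivially with a morphism $u\colon P_x\to P_x\otimes\omega_Z$. For very general $x$, the Kodaira--Spencer classes come from derivations of the field $\C$. They therefore act on every sheaf, compatibly with every filtration, and the pairing can be computed one subquotient at a time. It vanishes on subquotients where $u=0$, and on those supported in a fixed proper subvariety. So $u$ must be injective on a subquotient whose support sweeps out $Z$. This replaces the invariance of points under the Serre functor.

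\subsection*{Related work and further questions}

The closest result known to us is due to Li, Lin, and Zhao \cite{LLZ24}. They prove that a fully faithful functor $D^b(X)\to D^b(Z)$ sending one skyscraper sheaf to a skyscraper sheaf forces $X$ and $Z$ to be birational. In equal dimension they treat the case where $K_X$ is ample and $H^0(X,\omega_X)\neq0$, as well as K3 surfaces of Picard rank 1. Our results need no holomorphic forms, and so they also apply to Fano varieties.

Olander proved that an embedding forces $\dim X\leq\dim Z$ \cite{Ola23}. We borrow his idea of testing against a countable set of generators, which builds on the use of ghost maps by Rouquier \cite{Rou08} and Oppermann \cite{Opp09}. Differentiating along derivations of $\C$ is familiar from the infinitesimal theory of cycles \cite{GG05}. The use of determinants on the support of a kernel to compare canonical divisors is due to Kawamata \cite{Kaw02,Kaw18}, and the use of canonical sections to constrain the support of a component is due to Kawatani and Okawa \cite{KO15}. The new ingredient is Proposition \ref{prop_key}.

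We leave two questions open.
\begin{enumerate}[(i)]
\item (\textit{Kuznetsov components}) The category $\Ku(Y)$ is not large, so Theorem \ref{intro_1} does not apply to it. We do not know whether a smooth projective threefold whose derived category contains $\Ku(Y)$, for $Y$ of index 2 and degree at most 3, is birational to $Y$. We prove this when the anticanonical class of the threefold is big and the embedding extends to $D^b(Y)$.
\item (\textit{The opposite signs}) Is $\kappa(X)=\kappa(Z)$ in Theorem \ref{intro_2}? Are $X$ and $Z$ birational when $-K_X$ or $K_Z$ is big? See Remark \ref{rmk_sharp}.
\end{enumerate}

\subsection*{Structure of the paper}

Section \ref{sec_prelim} sets up Kodaira--Spencer classes and shows that their products survive under fully faithful functors. Section \ref{sec_trace} contains the trace argument. We prove Theorem \ref{intro_1} in Section \ref{sec_torelli}, and Theorems \ref{intro_2} and \ref{intro_3} in Section \ref{sec_embeddings}. The applications are in Section \ref{sec_applications}.

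\section{Preliminaries}\label{sec_prelim}

Throughout, $X$ and $Z$ are smooth connected projective varieties of the same dimension $n\geq1$. An object is \emph{torsion} if its support is a proper closed subset. Recall that $x\notin\Supp E$ if and only if $\Hom^\bullet(E,\sO_x)=0$.

\subsection{Admissible subcategories}\label{sec_admissible}

An admissible subcategory $\sA\subset D^b(X)$ is saturated \cite{BK89,BvdB03}. Consequently, every fully faithful functor $\Phi\colon\sA\to D^b(Z)$ has exact left and right adjoints $\Phi^L$ and $\Phi^R$, and its image is admissible.

\begin{lemma}\label{lem_large}
Let $\sA\subset D^b(X)$ be large, and let $\sA_{\mathrm{tors}}\subset\sA$ be the subcategory of torsion objects.
\begin{enumerate}[(a)]
\item $\sA$ contains $\sO_x$ for all $x$ in a dense open set.
\item Restriction to the generic point gives an equivalence $\sA/\sA_{\mathrm{tors}}\simeq D^b(\C(X))$.
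\end{enumerate}
\end{lemma}

\begin{proof}
Write $D^b(X)=\langle\sA,\sB\rangle$. The projection $B\in\sB$ of a classical generator of $D^b(X)$ is a classical generator of $\sB$. It is orthogonal to a skyscraper sheaf, so it is torsion. For $x\notin\Supp B$ we have $\sO_x\in\sB^\perp=\sA$, which proves (a).

All objects of $\sB$ are torsion. Hence the equivalence $D^b(X)/\sB\simeq\sA$ identifies $D^b(X)_{\mathrm{tors}}/\sB$ with $\sA_{\mathrm{tors}}$. Part (b) follows, since $D^b(X)/D^b(X)_{\mathrm{tors}}\simeq D^b(\C(X))$.
\end{proof}

\subsection{Fields of definition}

The letter $k$ always denotes a countable algebraically closed subfield of $\C$, together with a model $Z_0$ of $Z$ over $k$. We are free to enlarge $k$ so that countably many given objects, morphisms, and subvarieties are defined over it.

\begin{definition}
An object of $D^b(Z)$ is \emph{$k$-constant} if it is pulled back from $D^b(Z_0)$. A closed subset of $Z$ is \emph{$k$-small} if it lies in a proper closed subset defined over $k$. A closed point is \emph{$k$-generic} if it is not $k$-small.
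\end{definition}

A very general point is $k$-generic, and there are countably many $k$-constant objects up to isomorphism. We write $\sG_r(Z/k)$ for the class of direct summands of objects which are successive extensions of $r$ constant objects.

\begin{lemma}\label{lem_level}
Let $T$ be a smooth projective variety of dimension $d$ defined over $k$, and let $\Psi\colon D^b(T)\to D^b(Z)$ be a Fourier--Mukai functor with $k$-constant kernel. Then $\Psi(G)\in\sG_{d+1}(Z/k)$ for every coherent sheaf $G$ on $T$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to N\to L_d\to\dots\to L_0\to G\to0$ in which each $L_i$ is a direct sum of powers of an ample line bundle defined over $k$. Since $\Ext^{d+1}(G,N)=0$, the sheaf $G$ is a direct summand of the complex $L_\bullet$. This complex is an extension of $d+1$ constant objects, and $\Psi$ preserves constant objects.
\end{proof}

\subsection{Kodaira--Spencer classes}

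A derivation $\xi\in\Der_k(\C)$ extends uniquely to a derivation of $\sO_Z$ vanishing on functions pulled back from $Z_0$. For a coherent sheaf $F$, let $J_\xi F$ be $F\oplus F$ with the module structure
\[
f\cdot(a,b)=(fa,\ fb+\xi(f)a).
\]
The functor $J_\xi$ is exact, and there is a functorial exact sequence
\begin{equation}\label{eq_jets}
0\to F\to J_\xi F\to F\to0.
\end{equation}
Applying it termwise to complexes, we obtain morphisms $\theta_\xi(E)\colon E\to E[1]$, natural in $E\in D^b(Z)$ and compatible with shifts up to sign. For a sequence $\boldsymbol\xi=(\xi_1,\dots,\xi_r)$ we write
\[
\theta_{\boldsymbol\xi}(E)=\theta_{\xi_1}(E)\cdots\theta_{\xi_r}(E)\in\Ext^r(E,E).
\]

\begin{lemma}\label{lem_theta}
\begin{enumerate}[(a)]
\item If $E\in\sG_r(Z/k)$, then $\theta_{\boldsymbol\xi}(E)=0$ for every sequence $\boldsymbol\xi$ of length $r$.
\item Let $T$ be an integral variety and $\sP$ a perfect complex on $T\times Z$, both defined over $k$. If $t\in T$ is $k$-generic, then $\{\theta_\xi(\sP_t)\mid\xi\in\Der_k(\C)\}$ is the image of the Kodaira--Spencer map $T_tT\to\Ext^1(\sP_t,\sP_t)$.
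\end{enumerate}
\end{lemma}

\begin{proof}
For a complex $G=G_0\otimes_k\C$, the chain map $a\otimes c\mapsto(a\otimes c,\,a\otimes\xi(c))$ splits \eqref{eq_jets}. Thus $\theta_\xi(G)=0$, and by naturality $\theta_\xi(E)\circ g=0$ for every morphism $g\colon G\to E$ with $G$ constant. A composition of $r$ morphisms with this property kills every morphism from an extension of $r$ constant objects, by induction on $r$. This proves (a).

In (b), the point $t$ is a $k$-embedding $k(T_0)\hookrightarrow\C$, and $T_tT$ is the space of $k$-derivations $k(T_0)\to\C$. In characteristic zero each of these extends to some $\xi\in\Der_k(\C)$. The corresponding first-order deformation of $\sP_t$ is its pull-back along the homomorphism $\C\to\C[\epsilon]$, $c\mapsto c+\epsilon\xi(c)$. As a complex on $Z$, this is $J_{-\xi}\sP_t$.
\end{proof}

For simple objects, part (a) has a partial converse.

\begin{lemma}\label{lem_moduli}
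Let $P\in D^b(Z)$ satisfy $\Hom(P,P)=\C$ and $\Ext^{<0}(P,P)=0$. If the classes $\theta_\xi(P)$ span a subspace of dimension $d$ of $\Ext^1(P,P)$, then $P\in\sG_{d+1}(Z/k)$.
\end{lemma}

\begin{proof}
The stack of complexes on $Z_0$ satisfying these two conditions is a $\mathbb G_m$-gerbe over an algebraic space locally of finite type over $k$, whose tangent space at $[P]$ is $\Ext^1(P,P)$ \cite{Ina02,Lie06}. Choose an \'etale chart $M$ of this space, of finite type over $k$, which carries a universal family and has a $\C$-point $t$ lying over $[P]$.

Let $T\subset M$ be the smallest closed subvariety defined over $k$ that contains $t$. Then $t$ is $k$-generic in $T$, and the Kodaira--Spencer map is injective on $T_tT$. By Lemma \ref{lem_theta}(b), $\dim T=d$. Now extend the universal family, over $k$, from a dense open subset of $T$ to a smooth projective model of $T$. The associated Fourier--Mukai functor sends $\sO_t$ to $P$, and Lemma \ref{lem_level} applies.
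\end{proof}

\begin{proposition}\label{prop_nonzero}
Let $\sA\subset D^b(X)$ be large, let $\Phi\colon\sA\to D^b(Z)$ be fully faithful, and fix $k$. For very general $x\in X$, there is a sequence $\boldsymbol\xi\in\Der_k(\C)^n$ such that $\theta_{\boldsymbol\xi}(\Phi(\sO_x))\neq0$.
\end{proposition}

\begin{proof}
Choose a countable algebraically closed field $k'\subset\C$ over which $X$ and all the objects $\Phi^R(G)$, for $k$-constant $G$, are defined. Let $x$ be a $k'$-generic point with $\sO_x\in\sA$, and put $P=\Phi(\sO_x)$.

By Lemma \ref{lem_theta}(b), applied to the family of points of $X$, the classes $\theta_\xi(\sO_x)$ with $\xi\in\Der_{k'}(\C)$ fill up $\Ext^1(\sO_x,\sO_x)=T_xX$. Since $\Ext^\bullet(\sO_x,\sO_x)=\bigwedge^\bullet T_xX$, some product of $n$ of them is nonzero. Hence $\sO_x\notin\sG_n(X/k')$ by Lemma \ref{lem_theta}(a). As $\Phi^R(P)\simeq\sO_x$, it follows that $P\notin\sG_n(Z/k)$.

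By Lemma \ref{lem_moduli}, the classes $\theta_\xi(P)$ with $\xi\in\Der_k(\C)$ therefore span the $n$-dimensional space $\Ext^1(P,P)$. The algebra $\Ext^\bullet(P,P)$ is the exterior algebra on this space, because $\Phi$ is fully faithful. The claim follows.
\end{proof}

\section{A trace for twisted endomorphisms}\label{sec_trace}

\subsection{Elementary filtrations}

Let $L$ be a line bundle on a projective variety, $F$ a coherent sheaf, and $u\colon F\to F\otimes L$ a morphism. A subsheaf $F'$ is \emph{invariant} if $u(F')\subset F'\otimes L$. We keep the letter $u$ for the maps induced on subquotients. We call $(F,u)$ \emph{elementary} if $F$ is a nonzero torsion-free sheaf on an integral closed subvariety and $u$ is either zero or injective.

\begin{lemma}\label{lem_filtration}
\begin{enumerate}[(a)]
\item Every $(F,u)$ has a finite invariant filtration with elementary quotients.
\item Let $(F,u)$ be elementary of rank $r$ on $V$, with $u$ injective, and let $\nu\colon V^\nu\to V$ be the normalization. Then $\det u$ is a nonzero regular section of $\nu^*L^{r}$.
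\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by Noetherianity it suffices to find one elementary invariant subsheaf when $F\neq0$. Let $V$ be minimal among the closures of the associated points of $F$. The subsheaf annihilated by the ideal of $V$ is nonzero, invariant, and torsion-free on $V$. If $u$ is not injective on this subsheaf, replace it by the kernel of $u$ on it.

For (b), the sheaf $\nu^*F$ modulo torsion is locally free outside a closed subset of codimension at least 2. There $\det u$ is a section of $\nu^*L^r$, nonzero at the generic point. It extends by normality.
\end{proof}

\subsection{The trace}

Fix $k$ and $\boldsymbol\xi\in\Der_k(\C)^n$. For $E\in D^b(Z)$ and $u\colon E\to E\otimes\omega_Z$, define
\[
\tau(E,u)=\tr\bigl(u[n]\circ\theta_{\boldsymbol\xi}(E)\bigr)\in H^n(Z,\omega_Z)=\C.
\]
This is the Serre duality pairing of $u$ with $\theta_{\boldsymbol\xi}(E)$. In particular, $\theta_{\boldsymbol\xi}(E)\neq0$ if and only if $\tau(E,u)\neq0$ for some $u$.

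\begin{lemma}\label{lem_additive}
\begin{enumerate}[(a)]
\item If $F'$ is an invariant subsheaf of a sheaf $F$, then $\tau(F,u)=\tau(F',u)+\tau(F/F',u)$.
\item For a complex $E$, we have $\tau(E,u)=\sum_i\pm\,\tau(\sH^i(E),u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the additivity of traces in the following form \cite[V.3.7]{Ill71}. If $E$ is a finitely filtered complex with perfect graded pieces, and $g\colon E\to E\otimes\omega_Z[n]$ is a morphism in the \emph{filtered} derived category, then $\tr g$ is the sum of the traces on the graded pieces.

Since $J_\xi$ is exact, for any filtered complex $E$ the sequence \eqref{eq_jets} is a strict exact sequence of filtered complexes. Its graded pieces are the sequences \eqref{eq_jets} for the graded pieces of $E$. Thus $\theta_\xi(E)$ lifts to the filtered derived category, and induces $\theta_\xi$ on each graded piece.

In (a), the map $u$ is filtered by assumption. In (b), give $E$ its canonical filtration. This filtration is functorial for chain maps and turns quasi-isomorphisms into filtered quasi-isomorphisms, so $u$ lifts as well. The signs come from the shifts.
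\end{proof}

\begin{lemma}\label{lem_small}
If $F$ is a coherent sheaf with $k$-small support, then $\tau(F,u)=0$ for all $u$.
\end{lemma}

\begin{proof}
We argue by Noetherian induction on a reduced closed subscheme $W\subsetneq Z$, defined over $k$, which contains $\Supp F$. The subsheaves $I_W^jF$ are invariant, so we may assume that $F$ is an $\sO_W$-module.

Let $g\colon\widetilde W\to W\subset Z$ be the disjoint union of resolutions of the components of $W$, chosen over $k$. It is an isomorphism outside a closed subset $W'\subsetneq W$ defined over $k$. Let $G=g^*F$ be the underived pull-back. By the projection formula, $u$ induces a morphism $v\colon Rg_*G\to Rg_*G\otimes\omega_Z$.

Each component of $\widetilde W$ has dimension at most $n-1$, so $Rg_*G\in\sG_n(Z/k)$ by Lemma \ref{lem_level}. Hence $\theta_{\boldsymbol\xi}(Rg_*G)=0$ and $\tau(Rg_*G,v)=0$. The sheaves $R^ig_*G$ for $i>0$ are supported on $W'$, so the induction hypothesis and Lemma \ref{lem_additive}(b) give $\tau(g_*G,v)=0$.

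Finally, the adjunction map $F\to g_*G$ intertwines $u$ and $v$, and its kernel and cokernel are supported on $W'$. By the induction hypothesis and Lemma \ref{lem_additive}(a), $\tau(F,u)=\tau(g_*G,v)=0$.
\end{proof}

\begin{proposition}\label{prop_key}
Suppose that $\tau(P,u)\neq0$, and choose finite invariant filtrations of the sheaves $\sH^i(P)$. Then there is a quotient $F$ of one of these filtrations such that $u\neq0$ on $F$ and $\Supp F$ is not $k$-small.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_additive}, some quotient $F$ has $\tau(F,u)\neq0$. Then $u\neq0$ on $F$, and $\Supp F$ is not $k$-small by Lemma \ref{lem_small}.
\end{proof}

\subsection{Splitting off a point}

The quotient found in Proposition \ref{prop_key} may be supported inside a larger component of $\Supp P$. The next lemma separates the two.

\begin{lemma}\label{lem_split}
Let $u\colon P\to P\otimes\omega_Z$ be a morphism in $D^b(Z)$, and let $z$ be a closed point. Suppose that the sheaves $\sH^i(P)$ have finite invariant filtrations in which each quotient $F$ satisfies one of the following:
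\begin{enumerate}[(i)]
\item $u=0$ on $F$;
\item $z\notin\Supp F$;
\item $F$ has finite length and $u$ is injective on $F$.
\end{enumerate}
If $z$ lies in the support of a quotient of type (iii), then $P$ has a nonzero direct summand supported at $z$.
\end{lemma}

\begin{proof}
Localize at $z$ and trivialize $\omega_Z$, so that $u$ becomes an endomorphism of the localized complex $P_{(z)}$. Quotients of type (ii) disappear, and on those of type (iii) $u$ is an automorphism of a finite-dimensional vector space. Hence a nonzero polynomial in $u$ acts by zero on the cohomology of $P_{(z)}$. As $P_{(z)}$ is bounded, a power of this polynomial is zero as an endomorphism of $P_{(z)}$.

The algebra $\C[u]$ is therefore finite-dimensional. It contains an idempotent giving a decomposition $P_{(z)}=P'\oplus P''$, with $u$ invertible on $P'$ and nilpotent on $P''$. The cohomology of $P'$ is filtered by the stalks of the quotients of type (iii), so it is nonzero and of finite length.

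We may thus regard $P'$ as an object of $D^b(Z)$ supported at $z$. Morphisms to and from such an object can be computed after localizing at $z$. So $P'$ is a direct summand of $P$.
\end{proof}

\section{A birational Torelli theorem}\label{sec_torelli}

We first show that, when $-K_Z$ is big, a nonzero product of $n$ Kodaira--Spencer classes can only come from a moving point.

\begin{proposition}\label{prop_points}
Suppose that $-K_Z$ is big. If $\theta_{\boldsymbol\xi}(P)\neq0$ for some $\boldsymbol\xi\in\Der_k(\C)^n$, then $P$ has a nonzero direct summand supported at a $k$-generic point.
\end{proposition}

\begin{proof}
Choose $u$ with $\tau(P,u)\neq0$, and filter the sheaves $\sH^i(P)$ with elementary quotients. Let $F$ be a quotient on which $u$ is injective and whose support $V$ is not $k$-small. We claim that $V$ is a point.

Bigness descends to $Z_0$, so we can write $-K_Z\sim_\Q H+E$ with $H$ ample and $E$ effective, both defined over $k$. Then $V\not\subset\Supp E$. If $\dim V>0$, take an irreducible curve $C$ through a general point of $V^\nu$. We have $\nu^*K_Z\cdot C<0$. On the other hand, Lemma \ref{lem_filtration}(b) gives $\nu^*K_Z\cdot C\geq0$. This contradiction proves the claim.

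By Proposition \ref{prop_key} there is at least one such quotient. Let $z$ be its support, which is a $k$-generic point. Quotients with $k$-small support do not meet $z$, so Lemma \ref{lem_split} applies.
\end{proof}

\begin{thm}\label{thm_torelli}
Suppose that $-K_Z$ is big. Let $\sA\subset D^b(X)$ be large and let $\Phi\colon\sA\to D^b(Z)$ be fully faithful. Then $\Phi(\sO_x)$ is a shift of a skyscraper sheaf for very general $x$, and $X$ is birational to $Z$.
\end{thm}

\begin{proof}
Fix $k$. For very general $x$, Propositions \ref{prop_nonzero} and \ref{prop_points} show that $\Phi(\sO_x)$ has a nonzero summand supported at a $k$-generic point $z$. Since $\Phi(\sO_x)$ is indecomposable, it is itself supported at $z$. An object supported at $z$ with scalar endomorphisms and no negative self-extensions is a shift of $\sO_z$ \cite[Lemma 4.5]{Huy06}. This proves the first assertion. In particular, the admissible subcategory $\sA'=\Phi(\sA)$ is large.

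Next we check that $a\in\sA$ is torsion if and only if $\Phi(a)$ is torsion. Enlarge $k$ so that $\Supp\Phi(a)$ is defined over it, and take $x$ and $z$ as above, with $x$ very general. Then
\[
a\text{ is torsion}\iff\Hom^\bullet(a,\sO_x)=0\iff\Hom^\bullet(\Phi(a),\sO_z)=0\iff\Phi(a)\text{ is torsion},
\]
where the last step uses that $z$ is $k$-generic.

By Lemma \ref{lem_large}, $\Phi$ now induces a $\C$-linear equivalence
\[
D^b(\C(X))\simeq\sA/\sA_{\mathrm{tors}}\simeq\sA'/\sA'_{\mathrm{tors}}\simeq D^b(\C(Z)).
\]
Taking the endomorphism ring of an indecomposable object gives an isomorphism $\C(X)\simeq\C(Z)$ over $\C$.
\end{proof}

\section{Embeddings of derived categories}\label{sec_embeddings}

In this section $\Phi\colon D^b(X)\to D^b(Z)$ is fully faithful, and no positivity is assumed until Section \ref{sec_K}. By Orlov's theorem \cite{Orl97}, $\Phi$ has a kernel $\sE\in D^b(X\times Z)$. Let $p$ and $q$ be the projections to $X$ and $Z$, and put
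\[
P_x=\Phi(\sO_x),\qquad L=p^*\omega_X^{-1}\otimes q^*\omega_Z.
\]

\subsection{The comparison morphism}

We identify functors with their kernels, and all morphisms of functors below are morphisms of kernels. Units, counits, and the triangle identities are available at this level \cite{CW10}. Since $\Phi$ is fully faithful, the morphisms $\id\to\Phi^R\Phi$ and $\Phi^L\Phi\to\id$ are isomorphisms.

Let $\Omega_X$ and $\Omega_Z$ denote the functors $-\otimes\omega_X$ and $-\otimes\omega_Z$. Because $X$ and $Z$ have the same dimension, there is an isomorphism $\Omega_X\Phi^L\simeq\Phi^R\Omega_Z$ with no shift. The counit of $(\Phi,\Phi^R)$ gives
\[
c\colon\Phi\,\Omega_X\Phi^L\simeq\Phi\Phi^R\Omega_Z\longrightarrow\Omega_Z.
\]
Composing with $\Phi$ on the right, we obtain
\[
u\colon\Phi\,\Omega_X\simeq\Phi\,\Omega_X\Phi^L\Phi\xrightarrow{\ c\Phi\ }\Omega_Z\Phi.
\]
Equivalently, $u$ is a morphism $\sE\to\sE\otimes L$. Since $\Phi^Ru$ is an isomorphism, the restriction $u_x\colon P_x\to P_x\otimes\omega_Z$, defined up to a scalar, is nonzero for every $x$. It therefore spans the line $\Hom(P_x,P_x\otimes\omega_Z)=\Ext^n(P_x,P_x)^\vee$.

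Fix invariant filtrations of the sheaves $\sH^i(\sE)$ with elementary quotients. We call such a quotient \emph{essential} if $u$ is injective on it and its support dominates both $X$ and $Z$.

Choose $k$ so that $X$, $Z$, $\sE$, $u$, and the filtrations are defined over it. If $x$ is $k$-generic, the morphism $\{x\}\times Z\to X_0\times Z_0$ is flat. The filtrations then restrict to invariant filtrations of the sheaves $\sH^i(P_x)$, whose quotients are the restrictions $\sF_x$ of the elementary quotients $\sF$.

\begin{proposition}\label{prop_essential}
There is an essential quotient. More precisely, for very general $x$ there is an essential quotient $\sF$ such that $\Supp\sF_x$ is not $k$-small.
\end{proposition}

\begin{proof}
Let $x$ be very general. By Proposition \ref{prop_nonzero}, $\theta_{\boldsymbol\xi}(P_x)\neq0$ for some $\boldsymbol\xi\in\Der_k(\C)^n$. Since $u_x$ spans $\Ext^n(P_x,P_x)^\vee$, we have $\tau(P_x,u_x)\neq0$. Proposition \ref{prop_key} gives a quotient $\sF$ such that $u_x\neq0$ on $\sF_x$ and $\Supp\sF_x$ is not $k$-small.

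The first property implies that $u$ is injective on $\sF$ and that $\Supp\sF$ dominates $X$. The second implies that $\Supp\sF$ dominates $Z$, because $q(\Supp\sF)$ is defined over $k$.
\end{proof}

\subsection{Canonical and anticanonical rings}

\begin{thm}\label{thm_rings}
There are injective homomorphisms of graded rings
\[
\sigma\colon R(X,K_X)\to R(Z,K_Z),\qquad\rho\colon R(Z,-K_Z)\to R(X,-K_X)
\]
such that, for sections $t$ and $s$ of degree $m$, the following identities hold on $\sE$:
\begin{equation}\label{eq_sections}
p^*t\cdot u^m=q^*\sigma(t),\qquad q^*s\cdot u^m=p^*\rho(s).
\end{equation}
For $m\geq1$, the section $\sigma(t)$ vanishes on the support of every object of $\ker\Phi^L$. Finally, if $Z$ is uniruled, then so is $X$.
\end{thm}

\begin{proof}
Let $m\geq1$, and view $t\in H^0(X,\omega_X^m)$ as a morphism $\id\to\Omega_X^m$. Define $\sigma(t)$ to be the composition
\[
\id\longrightarrow\Phi\Phi^L\xrightarrow{\ t\ }\Phi\,\Omega_X^m\Phi^L\xrightarrow{\ u^{m-1}\ }\Omega_Z^{m-1}\Phi\,\Omega_X\Phi^L\xrightarrow{\ c\ }\Omega_Z^m.
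\]
This is a morphism between two line bundles on the diagonal of $Z\times Z$, that is, a section of $\omega_Z^m$. Compose with $\Phi$ on the right and identify $\Phi^L\Phi$ with $\id$. The first arrow becomes the identity, by the triangle identity, and the last one becomes $u$. This gives the first formula in \eqref{eq_sections}.

If $\Phi^L(b)=0$, then multiplication by $\sigma(t)$ is zero on $b$, since it factors through $\Phi\Phi^L(b)$. Hence $\sigma(t)$ vanishes on $\Supp b$.

For $s\in H^0(Z,\omega_Z^{-m})$, the morphism $q^*s\cdot u^m$ lies in
\[
\Hom(\Phi\,\Omega_X^m,\Phi)=\Hom(\Omega_X^m,\Phi^R\Phi)=H^0(X,\omega_X^{-m}).
\]
This defines $\rho(s)$ and gives the second formula.

Now let $\sF$ be an essential quotient, with support $\Gamma$. The identities \eqref{eq_sections} hold on $\sF$. The map $u$ is injective on $\sF$, and so is multiplication by any nonzero section pulled back from $X$ or $Z$. It follows that $\sigma$ and $\rho$ are injective. It also follows that they are determined by \eqref{eq_sections}, and are therefore multiplicative.

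Lastly, $q^*K_Z-p^*K_X$ is $\Q$-linearly equivalent to an effective divisor on $\Gamma^\nu$, by Lemma \ref{lem_filtration}(b). Since $\Gamma$ dominates both factors, if $K_X$ is pseudo-effective then so is $K_Z$. A smooth projective variety is uniruled if and only if its canonical class is not pseudo-effective \cite{BDPP13}, which gives the last claim.
\end{proof}

\subsection{The $K$-inequality}\label{sec_K}

\begin{thm}\label{thm_K}
Suppose that $K_X$ or $-K_Z$ is big. Then there are a birational map $f\colon X\dashrightarrow Z$ and an integer $j$ with $\Phi(\sO_x)\simeq\sO_{f(x)}[j]$ for general $x$. Moreover, $X\leq_KZ$ with respect to $f$.
\end{thm}

\begin{proof}
\emph{Step 1: for very general $x$, the object $P_x$ is a shift of a skyscraper sheaf.}
If $-K_Z$ is big, this is Theorem \ref{thm_torelli}. Suppose that $K_X$ is big, and let $\Gamma$ be the support of any essential quotient. If $\dim\Gamma>n$, then through a general point of $\Gamma^\nu$ there is an irreducible curve $C$ contracted by $q$. It is not contracted by $p$, and $p(C)$ passes through a general point of $X$, so $p^*K_X\cdot C>0$. Thus $L\cdot C<0$, which contradicts Lemma \ref{lem_filtration}(b). Hence $\dim\Gamma=n$.

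For very general $x$, an essential quotient therefore restricts to a sheaf $\sF_x$ of finite length on which $u_x$ is injective. For any other quotient, either $u_x=0$ on $\sF_x$, or $\Supp\sF_x$ is $k$-small (possibly empty). By Proposition \ref{prop_essential}, the restriction of some essential quotient has a $k$-generic point $z$ in its support. By Lemma \ref{lem_split}, $P_x$ has a nonzero summand supported at $z$. As in the proof of Theorem \ref{thm_torelli}, $P_x$ is a shift of $\sO_z$.

\emph{Step 2: the birational map.}
For $k$-generic $x$, the object $P_x$ is a base change of the fiber of $\sE$ over the generic point of $X_0$. That fiber is therefore a shift of the skyscraper sheaf of a rational point. Spreading out, we find a dense open set $U\subset X$ over which $\sE$ is a shift of the structure sheaf of the graph of a morphism $f\colon U\to Z$. Since $\Phi$ is fully faithful, $f$ is injective, and so it is birational. We shrink $U$ so that $f$ is an open immersion.

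\emph{Step 3: the inequality.}
The essential quotient is now unique, and it has rank one on the closure $\Gamma$ of the graph of $f$. By Lemma \ref{lem_filtration}(b), $u$ defines a regular section of $L$ on $\Gamma^\nu$, and hence on any resolution of $\Gamma$. It remains to show that over $U$ this section, which is a map $\omega_X\to f^*\omega_Z$, is a constant multiple of the inverse of the pull-back of forms. Its divisor is then $q^*K_Z-p^*K_X$, computed with a common rational form.

Serre duality on $X$ and $Z$ gives a functorial identification of $\Phi^R(\Phi(a)\otimes\omega_Z)$ with $a\otimes\omega_X$ that matches the two trace maps. The identification used to define $u$ differs from it by an automorphism of the identity functor of $D^b(X)$. Such an automorphism acts by one scalar on all the sheaves $\sO_x$, because they are quotients of $\sO_X$. So there is a constant $\lambda\neq0$ such that
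\[
\tr_Z\bigl(u[n]\circ\Phi(\alpha)\bigr)=\lambda\tr_X(\alpha)\qquad\text{for all $x\in U$ and }\alpha\in\Ext^n(\sO_x,\sO_x\otimes\omega_X).
\]
Up to a universal sign, the trace on $\Ext^n(\sO_x,\sO_x\otimes\omega_X)=\bigwedge^nT_xX\otimes\omega_X|_x$ is the evaluation pairing, and likewise on $Z$. Up to a sign independent of $x$, the functor $\Phi$ acts on $\bigwedge^nT_xX$ as $\det(df_x)$. Hence $u\cdot\det(df)=\pm\lambda$ on $U$, as required.
\end{proof}

\section{Applications}\label{sec_applications}

\subsection{Fano varieties}

\begin{corollary}\label{cor_rank_one}
Let $Z$ be a Fano variety of Picard rank 1. Every fully faithful functor $\Phi\colon D^b(X)\to D^b(Z)$ with $\dim X=\dim Z$ is an equivalence, and $X\simeq Z$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm_K}, $X\leq_KZ$ with respect to a birational map $f$. A prime divisor of $X$ contracted by $f$ would have positive discrepancy over $Z$, and so negative coefficient in $q^*K_Z-p^*K_X$. Thus $f$ contracts no divisor, and $\Pic X$ is the quotient of $\Pic Z\simeq\mathbb Z$ by the classes of the divisors contracted by $f^{-1}$. Since $\Pic X$ is not finite, there are no such divisors. So $f$ is an isomorphism in codimension 1, $X$ is Fano, and the anticanonical rings of $X$ and $Z$ are isomorphic. In particular $X\simeq Z$.

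By a dimension count in each degree, the injection $\rho$ is bijective. Given any $x\in X$, choose a section $s$ of degree $m>0$ with $\rho(s)(x)\neq0$. By \eqref{eq_sections}, multiplication by $s$ is a split epimorphism $P_x\otimes\omega_Z^m\to P_x$. So $\Supp P_x$ is disjoint from the ample divisor $\{s=0\}$, and it is finite. Hence $P_x\otimes\omega_Z\simeq P_x$ for all $x$. A fully faithful functor with this property is an equivalence \cite{Bri99}.
\end{proof}

\begin{corollary}
Suppose that $-K_Z$ is big and that $D^b(Z)$ contains a strong exceptional collection whose endomorphism algebra is that of $\sO\oplus\sO(1)\oplus\dots\oplus\sO(n)$ on $\mathbb P^n$. Then $Z$ is rational.
\end{corollary}

\begin{proof}
The collection generates a subcategory equivalent to the derived category of its endomorphism algebra \cite{Bon89}, hence to $D^b(\mathbb P^n)$. Apply Theorem \ref{thm_torelli}.
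\end{proof}

For a Fano threefold $Y$ of Picard rank 1 and index 2, these results read as follows. No proper subcategory of $D^b(Y)$ is the derived category of a smooth projective threefold. In the other direction, let $Z$ be a smooth projective threefold with $-K_Z$ big. If $D^b(Y)=\langle\Ku(Y),\sO_Y,\sO_Y(1)\rangle$ embeds in $D^b(Z)$ in any way, then there is a birational contraction $Z\dashrightarrow Y$ with $Y\leq_KZ$.

\subsection{Varieties of general type}

\begin{corollary}
Let $X$ be of general type, and let $\Phi\colon D^b(X)\to D^b(Z)$ be fully faithful with $\dim X=\dim Z$. Then every object of $\ker\Phi^L$ is supported on the stable base locus of $K_Z$. If $K_Z$ is nef, then $\Phi$ is an equivalence.
\end{corollary}

\begin{proof}
By Theorem \ref{thm_K}, $X$ and $Z$ are birational, so they have the same plurigenera and $\sigma$ is bijective. The first claim now follows from Theorem \ref{thm_rings}. If $K_Z$ is nef, it is semiample by the base point free theorem. Then $\ker\Phi^L=0$, and $\Phi$ is essentially surjective.
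\end{proof}

\begin{remark}[The hypotheses]\label{rmk_sharp}
Some positivity is needed for birationality, since an abelian variety and its dual are derived equivalent but in general not birational. Largeness cannot be dropped from Theorem \ref{thm_torelli}, as the subcategory generated by an exceptional line bundle shows.

The signs in Theorem \ref{thm_K} also matter. Let $Z\to\mathbb P^2$ be the blow-up of the base points of a general pencil of cubics. Compose the pull-back with the relative Fourier--Mukai transform of the elliptic fibration on $Z$ \cite{Bri98}. The result is an embedding of $D^b(\mathbb P^2)$ which sends a general point to a line bundle on a fiber. Thus a Fano source does not force points to go to points.
\end{remark}

\end{document}
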